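\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newproof{pf}{Proof}
\newdefinition{dfn}{Definition}[section]
\newcommand{\id}{{\rm id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ot}{\otimes}
\begin{document}

\title{Embeddings and isomorphisms of fixed point planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burstein classified the automorphisms of a bipartite graph planar algebra $P_\Gamma$. We extend his theorem to the fixed point algebra $P_\Gamma^G$ of an arbitrary closed group of automorphisms. We prove a Galois correspondence, and show that every embedding of $P_\Gamma^G$ in a graph planar algebra has a maximal extension, unique up to $G$. We then classify all isomorphisms between fixed point algebras. In particular, $P_\Gamma^G$ determines $\Gamma$ and $G$ unless $G$ has a nontrivial abelian normal subgroup. We also determine the cardinality of the set of fixed point subfactor planar algebras of each index: finite, countable or continuum.
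\end{abstract}

\maketitle

\section{Introduction}

The standard invariant of an extremal finite index subfactor is a subfactor planar algebra (SPA), and every SPA arises in this way (\cite{JonP},\cite{Pop}). Many SPAs have been found inside the bipartite graph planar algebra (BGPA) $P_\Gamma$ of \cite{JonB}. Burstein \cite[Theorem 3.2]{Bur} proved that every automorphism of $P_\Gamma$ is composed of a graph automorphism and a unitary change of basis on the edges. We call such maps \textit{spatial}. He obtained SPAs as fixed point algebras $P_\Gamma^G$, among them those of the group-subgroup, Wassermann, diagonal and Bisch-Haagerup subfactors. Brothier (\cite{BroA},\cite{BroF}) and Arano and Vaes \cite{AV} have related the analytic properties of $P_\Gamma^G$ to those of the locally compact group $G$.

Burstein's theorem is the case $G=1$ of a larger problem: describe the embeddings of $P_\Gamma^G$ in BGPAs, and in particular the isomorphisms $P_\Gamma^G\to P_\Lambda^H$. For finite groups the answer is essentially known. Embeddings correspond to module categories \cite{GMPPS}, which were classified by Ostrik \cite{Ost}. Izumi \cite{Izu} decided when two group-subgroup subfactors are isomorphic. Naidu \cite{Nai} and Naidu and Nikshych \cite{NN} described the Morita equivalences between pointed fusion categories by abelian normal subgroups and Lagrangian subcategories. For compact groups, Neshveyev and Tuset \cite{NT} described the pairs with equivalent representation categories, extending \cite{EG} and \cite{IK}.

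Here $G$ is any closed subgroup of $\Aut P_\Gamma$. It need not be compact, discrete, totally disconnected or unimodular, and it need not act on the edges of $\Gamma$. There are three main results.
\begin{itemize}
\item The map $G\mapsto P_\Gamma^G$ is a bijection onto the planar subalgebras which contain certain explicit elements, the flips (theorem \ref{galois}).
\item Every embedding $P_\Gamma^G\to P_\Lambda$ has a maximal extension $P_\Gamma^N\to P_\Lambda$, unique up to the action of $G$ (theorem \ref{maximal}).
\item Up to spatial isomorphisms, the isomorphisms from $P_\Gamma^G$ onto fixed point algebras are in bijection with certain pairs $(A,L)$. Here $A$ is a closed abelian normal subgroup of $G$, and $L$ is an invariant Lagrangian subgroup of a group $D(A)$, which is $A\times\widehat A$ when $G$ consists of graph automorphisms (theorem \ref{main}).
\end{itemize}
Thus if $G$ has no nontrivial abelian normal subgroup, every such isomorphism is spatial, and $\Aut (P_\Gamma^G)$ is the normalizer of $G$ modulo $G$. We do not parametrize the maximal embeddings whose image is not a fixed point algebra.

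The form of the third result is modelled on \cite{NN}. Its finite dimensional arguments are replaced by a spectral measure on $G$. The second result is analogous to the fact that an ergodic action of a compact group is induced from an action on a factor (\cite{Was}, see \cite{NT}). Tannaka-Krein theorems related to the first, for quantum groups, are found in \cite{Ban}, \cite{RV} and \cite{Rol}.

In section 2 we fix notation and prove a local form of Burstein's theorem. Sections 3, 4 and 5 contain the three results above. In section 6 we find the indices of the fixed point SPAs and count the SPAs of each index. Section 7 gives examples, including a continuum of SPAs of index $3+2\sqrt2$ with the same principal graphs.

\section{The bipartite graph planar algebra}

All graphs are connected and bipartite, with at least one edge and with bounded degree. Multiple edges are allowed. As in \cite{Bur}, a graph $\Gamma$ with vertex set $V=V^+\sqcup V^-$ carries a spin vector $\mu:V\to(0,\infty)$ whose ratios along edges are bounded.

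A \textit{bimodule} is a Hilbert space $S=\bigoplus S_{xy}$ graded by $V\times V$. Maps of bimodules are bounded and preserve the grading. We put $(S\ot S')_{xz}=\bigoplus_y S_{xy}\ot S'_{yz}$, and use the same rule for other gradings. Let $X_{xy}$ have the edges from $x$ to $y$ as an orthonormal basis. The tensor power $X^n$ then has the paths of length $n$ as a basis. Write $\bar\gamma$ for the reverse of a path $\gamma$, and extend this map antilinearly.

Let $P(m,n)$ be the space of bimodule maps $X^m\to X^n$. For $i\subset V$, let $1_i\in P(0,0)=\ell^\infty(V)$ be the indicator function, and write $1_iT$ for $1_i\ot T$. An element $T\in P(0,n)$ is a bounded family of vectors $T(x)\in X^n_{xx}$. The diagram with $n$ nested cups is
$$c_n(x)=\sum_{y}\ \sum_{\gamma:x\to y,\ |\gamma|=n}\frac{\mu(y)}{\mu(x)}\,\gamma\ot\bar\gamma,\qquad c=c_1 .$$
The box spaces of the BGPA $P=P_\Gamma$ are $1_{V^\pm}P(n,n)$. Bending strands with $c$ identifies $P(m,n)$ with $P(0,m+n)$, and every tangle is built from composition, $\ot$, $c$ and $c^*$. A second graph $\Lambda$ will have vertex set $W$, spin vector $\nu$ and edge bimodule $Y$.

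A \textit{subalgebra} is a weak$^*$ closed planar $*$-subalgebra. Equivalently, it is a family of weak$^*$ closed subspaces $Q(m,n)\subset P(m,n)$ which contains $1_{V^\pm}$, $\id_X$ and $c$, and is closed under composition, $\ot$ and $*$. An \textit{embedding} $Q\to P_\Lambda$ is a family of weak$^*$ continuous linear maps preserving these elements and operations. Continuity is automatic for $*$-isomorphisms between subalgebras, since the box spaces are von Neumann algebras. An \textit{atom} of $Q$ is a set $i\subset V$ such that $1_i$ is a minimal projection of $Q(0,0)$. The atoms partition $V$.

\begin{lem}\label{local}
Let $Q$ be a subalgebra.

(a) If $v$ lies in the atom $i$, then $T\mapsto T(v)$ is injective on $1_iQ(0,n)$.

(b) If $Q\subset Q'$ are subalgebras and $1_iQ'\subset Q$ for some nonempty $i$, then $Q=Q'$.

(c) Every embedding $\psi$ of $Q$ is injective, and its image is a subalgebra.

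(d) Two embeddings $\psi,\psi':Q\to P_\Lambda$ are equal if, for some $w\in W$, we have $\psi(T)(w)=\psi'(T)(w)$ for all $n$ and all $T\in Q(0,n)$.
\end{lem}
\begin{pf}
For (a), note that $T^*T$ is a multiple of $1_i$.

Suppose $0\ne1_i\in Q$, and let $j$ be an atom. If a path of length $k$ joins $j$ to $i$, the function $f=c_k^*(\id_k\ot1_i\ot\id_k)c_k\in Q(0,0)$ is a positive constant on $j$. In (b), closing the left $k$ strands of $1_i\ot\id_k\ot T$ shows that $f\ot T\in Q$ for all $T\in Q'$. So $1_jT\in Q$, and we sum over $j$.

In (c), the same function shows that if $\psi(1_i)=0$ then $\psi(1_j)=0$ for every atom $j$, contradicting $\psi(1)=1$. So $\psi$ is injective on $Q(0,0)$, and on $Q(0,n)$ by considering $T^*T$. Its image is closed because it is normal.

In (d), bending strands to the right gives $1_w\psi(T)=1_w\psi'(T)$ for all $T\in Q(m,n)$. Apply this to $\id_k\ot T$ for all $k$, and use connectedness.
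\end{pf}

\begin{dfn}
Let $u$ consist of a parity preserving bijection $V\to W$ and unitaries $X_{xy}\to Y_{ux,uy}$, such that $(u\ot u)c(x)=c(ux)$ for all $x$. Conjugation by the tensor powers of $u$ is the \textit{spatial isomorphism} $\Ad u:P_\Gamma\to P_\Lambda$.
\end{dfn}

Comparing components shows that the condition on $c$ holds exactly when $\nu(ux)/\mu(x)$ is constant and $u\bar\xi=\overline{u\xi}$. So the spatial automorphisms are the products of the graph automorphism operators and multiplication operators of \cite{Bur}.

The next lemma says that a spatial isomorphism can be recognized at one vertex. Its proof is the usual recovery of a graph from a tower of path algebras (cf. \cite{CHPS}).

\begin{lem}\label{loops}
Let $v\in V$ and $w\in W$ have the same parity. Let $\eta:X^n_{vv}\to Y^n_{ww}$, $n\ge0$, be unitaries which satisfy $\eta(\xi\ot\zeta)=\eta\xi\ot\eta\zeta$ and commute with all operators $\id_k\ot c\ot\id_l$. Then there is a spatial isomorphism $\Ad u$ such that $uv=w$ and $u^{\ot n}=\eta$ on $X^n_{vv}$.
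\end{lem}
\begin{pf}
The map $T\mapsto T^\flat=(T\ot\id_m)c_m(v)$ is a bijection from $1_vP(m,n)$ to $X^{n+m}_{vv}$. For $S\in1_vP(n,k)$ we have
$$(ST)^\flat=(\id_k\ot c_n^*\ot\id_m)(S^\flat\ot T^\flat),\qquad (T\ot\id_1)^\flat=(\id_n\ot c\ot\id_m)T^\flat ,$$
and $(T^*)^\flat=\overline{T^\flat}$. Being unitary, $\eta$ commutes with caps. It commutes with reversal because $c_n^*(\bar\xi\ot\zeta)=\langle\zeta,\xi\rangle$ on $X^n_{vv}$. So $\eta$ induces bijections $1_vP(m,n)\to1_wP_\Lambda(m,n)$ which preserve products, adjoints, $T\mapsto T\ot\id_1$ and the Temperley-Lieb diagrams.

For each $x$ choose a path $\gamma_x$ from $v$ to $x$, with $\gamma_v$ empty. The rank one operators $\gamma_x\gamma_x^*$ represent the equivalence classes of minimal projections in $1_vP$. Hence $\eta(\gamma_x\gamma_x^*)=\zeta_x\zeta_x^*$ for unit vectors $\zeta_x\in Y^{|\gamma_x|}_{w,ux}$, where $x\mapsto ux$ is a parity preserving bijection. Take $\zeta_v$ to be the empty path. Then $U\xi=\eta(\xi\gamma_x^*)\zeta_x$ defines unitaries $X^n_{vx}\to Y^n_{w,ux}$ with $UT=\eta(T)U$, and $U=\eta$ on loops.

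Since $\eta(\gamma_x\gamma_x^*\ot\id_1)=\zeta_x\zeta_x^*\ot\id_1$, there are unitaries $u:X_{xy}\to Y_{ux,uy}$ with $U(\gamma_x\ot\alpha)=\zeta_x\ot u\alpha$. Applying $\eta(\xi\gamma_x^*\ot\id_1)$ gives $U(\xi\ot\alpha)=U\xi\ot u\alpha$, so $U=u^{\ot n}$. Finally $U$ commutes with $\id\ot c$, so $(u\ot u)c(x)=c(ux)$.
\end{pf}

This gives Burstein's theorem in the form that we need.

\begin{thm}\label{burstein}
Every embedding $\psi:P_\Gamma\to P_\Lambda$ is a spatial isomorphism.
\end{thm}
\begin{pf}
We have $1_v\ot\id_n\ot1_v=\sum\gamma\gamma^*$, where $\gamma\in P(0,n)$ runs over the loops at $v$. So every path of $\Lambda$ with both ends in the support of $\psi(1_v)$ is closed. Hence $\psi(1_v)=1_w$ for one vertex $w$, and $\psi$ maps $X^n_{vv}=1_vP(0,n)$ unitarily onto $Y^n_{ww}$. Apply lemmas \ref{loops} and \ref{local}(d).
\end{pf}

For $\Lambda=\Gamma$, the maps $u$ form a group $\mathcal U$. With the topology of pointwise convergence it is second countable and locally compact, and vertex stabilizers are compact and open. If $\Ad u=\id$, then $u$ fixes all vertices and acts on the spaces $X_{xy}$ by scalars whose product around any loop is $1$. So the kernel of $\Ad$ is the compact \textit{gauge group} $\mathcal T$ of maps $u_f$, $f\in\mathbb T^V$, acting on $X_{xy}$ by $f(x)\overline{f(y)}$. We give $\Aut P=\mathcal U/\mathcal T$ the quotient topology. For a closed subgroup $G$ we write $\widetilde G$ for its preimage in $\mathcal U$, and $G_v$ for the stabilizer of $v$. The group $G_v$ acts unitarily on $X^n_{vv}$.

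\begin{lem}\label{faithful}
Let $K$ be a closed subgroup of $\Aut P$ fixing $v$. Then $K$ acts faithfully on $\bigoplus_nX^n_{vv}$, and every irreducible representation of $K$ occurs there.
\end{lem}
\begin{pf}
An element which acts trivially fixes $1_vP$, and so is trivial by lemma \ref{local}(b). The spaces $X^n_{vv}$ are self-conjugate, and $X^m_{vv}\ot X^n_{vv}\subset X^{m+n}_{vv}$. By the Stone-Weierstrass theorem their matrix coefficients span a dense subspace of $C(K)$.
\end{pf}

\section{The Galois correspondence}

\begin{dfn}
The \textit{flip} $s_{m,n}\in P(m+n,m+n)$ sends $\alpha\ot\beta$ to $\beta\ot\alpha$ when $\alpha$ and $\beta$ are loops of lengths $m$ and $n$, and sends all other paths to zero.
\end{dfn}

Spatial isomorphisms carry flips to flips. Note that $s_{n,0}$ is the projection onto the loops.

We use the following form of Tannaka-Krein duality \cite[Theorems B.3 and B.6]{Mug}. Let $\mathcal E$ be a symmetric $C^*$-tensor category with conjugates, direct sums, subobjects and simple unit. Any two faithful symmetric unitary tensor functors from $\mathcal E$ to finite dimensional Hilbert spaces are unitarily monoidally isomorphic. Each of them identifies $\mathcal E$ with the representation category of its group of unitary monoidal automorphisms.

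\begin{thm}\label{galois}
(a) Let $Q\subset P$ be a subalgebra containing the flips. Every embedding $\psi:Q\to P_\Lambda$ with $\psi(s_{m,n})=s_{m,n}$ for all $m,n$ is the restriction of a spatial isomorphism.

(b) The map $G\mapsto P^G$ is a bijection from the closed subgroups of $\Aut P$ onto the subalgebras containing the flips.
\end{thm}
\begin{pf}
Fix an atom $i$ of $Q$, and let $\Omega_n$ be the range of $1_is_{n,0}$. Let $\mathcal E$ be the category of summands of finite sums of the $\Omega_n$, with morphisms from $Q$. Since $\Omega_m\ot\Omega_n$ is a summand of $\Omega_{m+n}$, this is a $C^*$-tensor category with simple unit $\Omega_0$. The compression of $c_n$ makes $\Omega_n$ self-conjugate, and the flips give a symmetry.

Take any $v\in i$ and any $w$ in the support of $\psi(1_i)$. Then $S\mapsto S_{vv}$ and $S\mapsto\psi(S)_{ww}$ are symmetric unitary tensor functors on $\mathcal E$. They are faithful by lemma \ref{local}(a) and (c). Let $\eta$ be any unitary monoidal isomorphism between them. Inserting a cup is a morphism $\Omega_n\to\Omega_{n+2}$, so $\eta$ satisfies the hypotheses of lemma \ref{loops}, and comes from some $u$ with $uv=w$. For $T\in Q(0,n)$, naturality with respect to $1_iT$ gives $\eta(T(v))=\psi(T)(w)$. So $\Ad u$ agrees with $\psi$ on $Q$ by lemma \ref{local}(d). This proves (a).

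Now let $\psi$ be the inclusion of $Q$, and let $G$ be the closed group of automorphisms fixing $Q$ pointwise. The above argument shows that $G$ is transitive on $i$, and that every unitary monoidal automorphism of $S\mapsto S_{vv}$ comes from $G_v$. If $T\in1_iP^G(0,n)$, duality therefore gives $T'\in1_iQ(0,n)$ with $T'(v)=T(v)$, and $T=T'$ by transitivity. By lemma \ref{local}(b), $Q=P^G$.

Finally, let $G$ be closed, and let $G'\supset G$ be the group fixing $P^G$ pointwise. The two groups have the same orbits on $V$. Every $G_v$-fixed vector in $X^n_{vv}$ extends to an element of $P^G(0,n)$, so it is $G'_v$-fixed. By lemma \ref{faithful} and the Peter-Weyl theorem, every continuous function on $G'_v/G_v$ is constant. Hence $G_v=G'_v$ and $G=G'$.
\end{pf}

We will often use two consequences. Every subalgebra containing $P^G$ is $P^N$ for a closed subgroup $N\subset G$. Every embedding $P^N\to P$ which is the identity on $P^G$ is the restriction of an element of $G$.

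\section{Embeddings of fixed point algebras}

From now on $G$ is a closed subgroup of $\Aut P$. The following category appears in \cite{AV} for groups of graph automorphisms.

\begin{dfn}
A \textit{$G$-bimodule} is a separable bimodule $S$ with a continuous unitary action of $\widetilde G$, such that $uS_{xy}=S_{ux,uy}$ and $u_f$ acts on $S_{xy}$ by $f(x)\overline{f(y)}$. With the equivariant bimodule maps, these form a tensor category $\mathcal C_G$.
\end{dfn}

\begin{lem}\label{summand}
Every $G$-bimodule is a direct sum of irreducible ones, and each of these is a summand of some $X^n$.
\end{lem}
\begin{pf}
The stabilizer in $\widetilde G$ of a pair $(x,y)$ is compact. So a $G$-bimodule is a sum of bimodules induced from irreducible representations $\rho$ of such stabilizers. Choose $k$ with $X^k_{xy}\neq0$. The gauge group acts trivially on $\rho\ot\overline{X^k_{xy}}$, so by lemma \ref{faithful} this representation has a nonzero map to some $X^n_{xx}$. Then $\rho$ embeds in $X^n_{xx}\ot X^k_{xy}\subset X^{n+k}_{xy}$.
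\end{pf}

The morphisms between sums of powers of $X$ are the bounded matrices with entries in $P^G$. An embedding $\theta:P^G\to P_\Lambda$ can be applied entrywise to these matrices, and to the projections defining summands. It thus induces a faithful unitary tensor functor, also written $\theta$, from $\mathcal C_G$ to bimodules over $W$. If the image of $\theta$ is $P_\Lambda^H$, we obtain an equivalence $\mathcal C_G\to\mathcal C_H$.

We compare $\theta$ with the inclusion of $P^G$ in $P$ by a version of Ocneanu's connections \cite{Ocn}.

\begin{dfn}
A \textit{connection} for $\theta$ is a nonzero Hilbert space $C$ graded by $V\times W$, with a graded unitary $\varepsilon:X\ot C\to C\ot Y$ whose iterates $\varepsilon_n:X^n\ot C\to C\ot Y^n$ satisfy
$$\varepsilon_n(T\ot1)=(1\ot\theta(T))\varepsilon_m\qquad(T\in P^G(m,n)).$$
\end{dfn}

By lemma \ref{summand}, a connection extends to natural unitaries $\varepsilon_S:S\ot C\to C\ot\theta(S)$ for $S\in\mathcal C_G$, compatible with tensor products.

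\begin{lem}\label{exists}
If $w$ lies in the support of $\theta(1_{Gv})$, then $\theta$ has a connection with $C_{vw}\ne0$.
\end{lem}
\begin{pf}
Let $S$ be a separable bimodule, with $\mathcal T$ acting as in the definition of a $G$-bimodule. Let $I(S)$ be the induced representation of $\widetilde G$. It consists of the square integrable $\phi:\widetilde G\to S$ with $\phi(ut)=t^{-1}\phi(u)$ for $t\in\mathcal T$. It is a $G$-bimodule, where $\phi$ has degree $(x,y)$ if $\phi(u)\in S_{u^{-1}x,u^{-1}y}$ for all $u$. Sending $\phi\ot\xi$ to the function $u\mapsto\phi(u)\ot u^{-1}\xi$ gives isomorphisms $I(S)\ot X^n\cong I(S\ot X^n)$. They are the iterates of the one for $n=1$, and they commute with $P^G$.

Let $\delta_x$ be the one dimensional bimodule of degree $(v,x)$. We obtain
$$I(\delta_x)\ot X^n\cong\bigoplus_yX^n_{xy}\ot I(\delta_y).$$
Applying $\theta$ makes $C_{xz}=\theta(I(\delta_x))_{wz}$ a connection. The indicator function of the stabilizer of $v$ generates a copy of $1_{Gv}X^0$ in $I(\delta_v)$, so $C_{vw}\ne0$.
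\end{pf}

An \textit{extension} of $\theta$ is an embedding in $P_\Lambda$ of a subalgebra containing $P^G$, which agrees with $\theta$ on $P^G$.

\begin{thm}\label{maximal}
Let $\theta:P^G\to P_\Lambda$ be any embedding. There are a closed subgroup $N\subset G$ and an extension $\bar\theta:P^N\to P_\Lambda$ such that $\bar\theta$ has no proper extension, and every extension of $\theta$ is a restriction of $\bar\theta\circ g$ for some $g\in G$.
\end{thm}
\begin{pf}
Fix $v,w$ as in lemma \ref{exists}. For paths $\alpha$ in $\Gamma$ and $\beta$ in $\Lambda$ of the same length $n$, a connection has the coefficient
$$\varepsilon(\alpha,\beta)=(1\ot\beta^*)\varepsilon_n(\alpha\ot1)\in B(C).$$
For $n=0$ these are the projections $p_{xz}$ onto $C_{xz}$. Coefficients multiply by concatenation of paths. The relation for $T=c$ shows that $\varepsilon(\alpha,\beta)^*$ is a multiple of $\varepsilon(\bar\alpha,\bar\beta)$. By local finiteness, all the axioms are polynomial relations between these contractions. So there is a separable universal $C^*$-algebra $\mathcal B$, densely spanned by the coefficients, whose nonzero nondegenerate representations are the connections for $\theta$.

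The group $\widetilde G$ acts continuously on $\mathcal B$ by $\varepsilon(\xi,\zeta)\mapsto\varepsilon(u\xi,\zeta)$. This gives an action of $G_v$ on the nonzero unital algebra $\mathcal B_0=p_{vw}\mathcal Bp_{vw}$, which is densely spanned by coefficients of loops. The average of such a coefficient over $G_v$ has the form
$$\varepsilon(T(v),\zeta)=\langle\theta(T)(w),\zeta\rangle p_{vw},\qquad T\in P^G(0,n).$$
So all averages are scalars, and $\mathcal B_0$ has no nonzero proper invariant closed ideal.

Fix a maximal ideal $I$ of $\mathcal B_0$. We claim that every maximal ideal $J$ equals $gI$ for some $g\in G_v$. If not, for each $g$ there is $a\in gI$ with $0\le a\le1$ and $a\equiv1$ modulo $J$. For $g'$ near $g$, the norm of $a$ modulo $g'I$ is less than $1/2$, so $(2a-1)_+\in g'I$. By compactness, a finite product of such elements lies in $\bigcap_ggI=0$. But the product is $1$ modulo $J$. This proves the claim.

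Choose an irreducible representation $C$ of $\mathcal B$ in which $\mathcal B_0$ acts on $C_{vw}$ with kernel $I$. Consider the $T\in P(m,n)$ for which there is $T'\in P_\Lambda(m,n)$ with
\begin{equation}\label{flat}
\varepsilon_n(T\ot1)\varepsilon_m^*=1\ot T' .
\end{equation}
Since $X\ot C\cong C\ot Y$ and $\Lambda$ is connected, every column $\bigoplus_xC_{xz}$ is nonzero. So $T'\mapsto1\ot T'$ is a normal isometry. It follows that these $T$ form a subalgebra containing $P^G$, and that $\bar\theta(T)=T'$ is an extension of $\theta$. By theorem \ref{galois} its domain is some $P^N$.

Let $\psi:P^{N'}\to P_\Lambda$ be any extension. After composing with an element of $G$, we may assume that $w$ is in the support of $\psi(1_{N'v})$. By lemma \ref{exists}, $\psi$ has a connection $C'$ with $C'_{vw}\ne0$. This is also a representation of $\mathcal B$. By the claim, after composing $\psi$ and $C'$ with an element of $G_v$, we may assume that its kernel meets $\mathcal B_0$ inside $I$. If $b$ is in this kernel, then $p_{vw}\mathcal Bb\mathcal Bp_{vw}\subset I$. As $C_{vw}$ generates $C$, it follows that $b$ vanishes on $C$. So the relations which make $C'$ a connection for $\psi$ also hold in $C$. That is, $\bar\theta$ extends $\psi$.

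Suppose lastly that $\psi$ extends $\bar\theta$, so $N'\subset N$. Since $C_{vw}\neq 0$, the vertex $w$ is in the support of $\bar\theta(1_{Nv})$, and the first adjustment above can be made within $N$. The second then gives $g^{-1}Ng\subset N'\subset N$ for some $g\in G_v$. In a compact group $g^{-1}$ is a limit of positive powers of $g$. Hence $g^{-1}Ng=N$ and $N'=N$.
\end{pf}

We call $N$ the \textit{group of $\theta$}. It is unique up to conjugacy in $G$. By theorem \ref{burstein}, it is trivial exactly when $\theta$ is the restriction of a spatial isomorphism, in which case we call $\theta$ spatial.

\section{Isomorphisms of fixed point algebras}

We now study the embeddings whose image is a fixed point algebra. We use the Drinfeld center of $\mathcal C_G$.

\begin{dfn}
A \textit{central $G$-bimodule} is a nonzero $Z\in\mathcal C_G$ with unitary morphisms $e_S:Z\ot S\to S\ot Z$, natural in $S\in\mathcal C_G$, such that $e_{S\ot S'}=(1\ot e_{S'})(e_S\ot1)$. The \textit{double braiding} of $(Z,e)$ and $(Z',e')$ is $e'_Ze_{Z'}$.
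\end{dfn}

Triviality of the double braiding is symmetric in $Z$ and $Z'$. By lemma \ref{summand}, $e$ is determined by $e_X$. We say that $e$ is \textit{natural for $P^N$} if $(T\ot1)e_{X^m}=e_{X^n}(1\ot T)$ for all $T\in P^N(m,n)$. It is then natural for all $N$-equivariant maps between $G$-bimodules.

A unitary representation $\pi$ of $G$ on a separable space $K_\pi$ gives a $G$-bimodule, also written $\pi$, with a copy of $K_\pi$ in each degree $(x,x)$. Both $\pi\ot S$ and $S\ot\pi$ are the Hilbert space tensor product of $S$ and $K_\pi$, and this identification makes $\pi$ central. We call such central bimodules \textit{constant}. Let $\lambda=\lambda_G$ be the left regular representation. If $N$ is closed and normal in $G$ and $T\in P^N(m,n)$, let
$$\widehat T:X^m\ot\lambda_{G/N}\to X^n\ot\lambda_{G/N}$$
act as $g(T)$ over the coset $gN$. This is a morphism of $\mathcal C_G$.

Let $(Z,e)$ be central, and regard $e_\pi$ as a unitary $R_\pi$ on the Hilbert space $Z\ot K_\pi$. It is the double braiding of $Z$ and $\pi$. It is natural in $\pi$, and $R_{\pi\ot\rho}=(R_\rho)_{13}(R_\pi)_{12}$. Naturality and Fell absorption give $R_\lambda\in B(Z)\,\bar\ot\,\lambda(G)''$ and $(\id\ot\Delta)R_\lambda=(R_\lambda)_{13}(R_\lambda)_{12}$, where $\Delta\lambda(g)=\lambda(g)\ot\lambda(g)$. Every such unitary is $\int dE(g)\ot\lambda(g)$ for a unique projection valued measure $E$ on $G$ \cite[Theorem A.1]{NaT}. Fell absorption for $\lambda\ot\pi$ then gives
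$$R_\pi=\int_GdE(g)\ot\pi(g)\qquad\text{for all }\pi .$$
The values of $E$ preserve the grading. We write $\supp Z$ for the support of $E$.

\begin{lem}\label{support}
Let $(Z,e)$ be a central $G$-bimodule.

(a) $\supp Z$ is invariant under conjugation.

(b) If $e$ is natural for $P^N$, with $N\subset G$ closed, then $\supp Z\subset N$.

(c) If $\supp Z=\{1\}$, then $Z$ is isomorphic to a constant central bimodule.

(d) If $e_Z^2=1$, then the elements of $\supp Z$ commute with each other.
\end{lem}
\begin{pf}
(a) holds because $R_\lambda$ is equivariant.

(b) Let $f$ be a bounded continuous function on $N\backslash G$. Multiplication by $f$ is an $N$-equivariant endomorphism of $\lambda$, so it commutes with $R_\lambda$. Thus $f(g^{-1}\,\cdot)=f$ for $E$-almost all $g$, and hence for all $g\in\supp Z$. These functions separate cosets.

(c) Here $R_\lambda=1$, so $e_{X^n\ot\lambda}=e_{X^n}\ot1$. For $T\in P(m,n)$, naturality for $\widehat T$ gives naturality for $g(T)$ for almost all $g$, and so for $T$ by continuity. Naturality for $P(0,0)$ shows that $Z_{xy}=0$ if $x\ne y$. Naturality for $P(1,1)$ shows that $e_X(z\ot\xi)=\xi\ot t_{xy}z$ for $\xi\in X_{xy}$, with unitaries $t_{xy}:Z_{xx}\to Z_{yy}$. Naturality for $P(0,n)$ shows that their product around any loop is $1$. So the $t_{xy}$ identify all the $Z_{xx}$ with one Hilbert space. Since $e_X$ is equivariant, the operator $u:Z_{xx}\to Z_{ux,ux}$ on this space is independent of $x$. It is trivial for $u\in\mathcal T$, so it defines the required representation of $G$.

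(d) Naturality for the identification $\lambda\ot S=S\ot\lambda$ shows that $e_S$ carries $E\ot1$ to $1\ot E$. Take $S=X$, and let $\Sigma_x$ be the support of $E$ on the column $Z_{\bullet x}$. Comparing column $x$ of $Z\ot X$ and of $X\ot Z$ gives $\bigcup_{y\sim x}\Sigma_y=\Sigma_x$. By connectedness $\Sigma_x=\supp Z$ for all $x$, and the same holds for rows. So the product measure on $Z\ot Z=\bigoplus_xZ_{\bullet x}\ot Z_{x\bullet}$ has support $\supp Z\times\supp Z$.

On $(Z\ot Z)\ot L^2(G)$ let $t=e_Z\ot1$, and let $R_1,R_2$ be $R_\lambda$ acting with the first and second copy of $Z$. The case $S=Z$ above gives $tR_1t^{-1}=R_2$. Since $t^2=1$, also $tR_2t^{-1}=R_1$. Naturality for the morphism $e_\lambda:Z\ot\lambda\to\lambda\ot Z$ reads $R_1R_2t=tR_1R_2$. Therefore $R_1R_2=R_2R_1$. This says that $\lambda(gh)=\lambda(hg)$ almost everywhere for the product measure, and hence on its support.
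\end{pf}

\begin{thm}\label{abelian}
Let $\theta:P_\Gamma^G\to P_\Lambda^H$ be an isomorphism, with $H$ closed. The group $A$ of $\theta$ is abelian and normal in $G$, and is topologically generated by $\supp\theta^{-1}(\lambda_H)$. If $B\subset H$ is the group of $\theta^{-1}$, then $\bar\theta$ maps $P_\Gamma^A$ onto $P_\Lambda^B$, and conjugates the action of $G/A$ to that of $H/B$.
\end{thm}
\begin{pf}
Put $Z=\theta^{-1}(\lambda_H)$, a central $G$-bimodule with $e_Z^2=1$. Let $A$ be the closed group generated by its support. It is abelian and normal by lemma \ref{support}. Take $C$, $N$ and $\bar\theta$ from the proof of theorem \ref{maximal}. The constant bimodule $\lambda_H$ is natural for all of $P_\Lambda$, and the functor $\bar\theta$ is faithful. So $Z$ is natural for $P^N$, and $A\subset N$.

For the other inclusion, let $\pi=\lambda_{G/A}$. The double braiding of $Z$ and $\pi$ is trivial, so that of $\theta(\pi)$ and $\lambda_H$ is trivial. By lemma \ref{support}(c) we may identify $\theta(\pi)$ with a constant bimodule $\rho$. Naturality of $\varepsilon$ for $\pi\ot X=X\ot\pi$ now says that $\varepsilon_\pi:K_\pi\ot C\to C\ot K_\rho$ intertwines the actions of $\mathcal B$. Since $C$ is irreducible, $\varepsilon_\pi$ is given by a unitary $\iota:K_\pi\to K_\rho$. For $T\in P^A(m,n)$, naturality for $\widehat T$ becomes
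$$(\varepsilon_n\ot1)(\widehat T\ot1_C)(\varepsilon_m\ot1)^*=1_C\ot(1\ot\iota)^*\theta(\widehat T)(1\ot\iota).$$
So every slice of $\widehat T$ by a vector state on $K_\pi$ satisfies (\ref{flat}). As $T$ is a weak$^*$ limit of such slices, $T\in P^N$. Hence $N=A$.

By theorem \ref{galois}, $\bar\theta(P^A)=P_\Lambda^B$ for a closed $B\subset H$. The inverse of a proper extension of $\bar\theta^{-1}$ would be a proper extension of $\bar\theta$, so $B$ is the group of $\theta^{-1}$. Finally, $G/A$ is the group of all automorphisms of $P^A$ which fix $P^G$ pointwise, and likewise for $H/B$.
\end{pf}

It remains to find the isomorphisms with a given group $A$. Call a bimodule \textit{invertible} if each row and each column has dimension one. This is the same as invertibility under $\ot$, so it is preserved by tensor equivalences.

\begin{dfn}
For a closed abelian group $A\subset\Aut P$, let $D(A)$ be the abelian group of isomorphism classes of invertible central $A$-bimodules. For such bimodules $e_Z$ is a scalar $q(Z)$, and the double braiding is a scalar $b(Z,Z')$. A subgroup $L\subset D(A)$ is \textit{Lagrangian} if $q=1$ on $L$ and $L$ equals its annihilator $L^\perp$ under the symmetric bicharacter $b$.
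\end{dfn}

These operators are scalars because they are automorphisms of invertible central bimodules, and $\Gamma$ is connected. Any automorphism of $P$ normalizing $A$ acts on $D(A)$ by transport of structure.

\begin{lem}\label{double}
(a) The support of $Z\in D(A)$ is a single point $a=\partial Z$, and $Z$ lives in the degrees $(ax,x)$. The map $\partial:D(A)\to A$ is a homomorphism with kernel $\widehat A$, and $b(Z,\chi)=\chi(\partial Z)$ for $\chi\in\widehat A$.

(b) The image of $\partial$ is closed.

(c) Suppose that $A$ is normal in $G$ and that $G$ has a continuous homomorphic lift to $\mathcal U$, as groups of graph automorphisms do. Then $D(A)=A\times\widehat A$, with $q(a,\chi)=\chi(a)$ and with $G$ acting by conjugation.
\end{lem}
\begin{pf}
Choose a unit vector $z_x$ in each column of $Z$. Then
\begin{equation}\label{braid}
e_X(z_x\ot\xi)=u\xi\ot z_y\qquad(\xi\in X_{xy}),
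\end{equation}
where $z_x\in Z_{ux,x}$ and $u:X_{xy}\to X_{ux,uy}$ is unitary. By naturality, $u\in\mathcal U$ and $a=\Ad u$ fixes $P^A$. So $a\in A$. By lemma \ref{summand}, the formula (\ref{braid}) holds with any $A$-bimodule in place of $X$. In particular $R_\pi=1\ot\pi(a)$. With lemma \ref{support}(c), this proves (a).

Conversely, any $u\in\widetilde A$ defines a bimodule $Z$ and a map $e_X$ by (\ref{braid}). Let $u'\in\widetilde A$ act on $Z$ by $z_x\mapsto f(x)z_{u'x}$, with $f\in\mathbb T^V$. This is compatible with $e_X$ exactly when
$$f(x)\,uu'=f(y)\,u'u\quad\text{on every }X_{xy}.$$
Since $uu'$ and $u'u$ differ by a gauge element, such an $f$ exists, and it is unique up to a constant. The pairs $(u',f)$ form a locally compact group. The prescribed action of the gauge group on $Z$ gives a compact normal subgroup, and the quotient is a central extension $E_u$ of $A$ by $\mathbb T$. The ways to make $Z$ a central $A$-bimodule are the continuous splittings of $E_u$. By Pontryagin duality, one exists exactly when $E_u$ is abelian.

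For fixed $u'$, the solution $f$ with $f(v)=1$ depends continuously on $u$. So the commutator in $E_u$ of the lifts of two fixed elements is a continuous function of $u$ with values in $\mathbb T$. This proves (b).

In (c), take $u,u'$ to be the lifts of $a,a'\in A$. They commute, so the splittings are $f=\chi(a')$ with $\chi\in\widehat A$. Formula (\ref{braid}) for $Z$ in place of $X$ gives $q=\chi(a)$.
\end{pf}

The next lemma builds a graph from a Lagrangian subgroup. Its vertices are irreducible modules, as in the passage from module categories to BGPAs in \cite{GMPPS}.

\begin{lem}\label{construct}
Let $A$ be a closed abelian subgroup of $\Aut P$ which preserves $\mu$. Let $L\subset D(A)$ be Lagrangian, with $\partial L$ dense in $A$. Then there is an isomorphism $\psi:P^A\to P_\Lambda^B$, for some graph $\Lambda$ and closed abelian group $B$, such that $\psi(L)=\widehat B$.
\end{lem}
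\begin{pf}
A braided monoidal groupoid whose objects are invertible is determined up to equivalence by its group of isomorphism classes, the automorphism group of its unit, and its quadratic form \cite[Theorem 3.3]{JS}. As $q=1$ on $L$, we may therefore choose representatives $(Z_l,e^l)$ and unitary isomorphisms of central bimodules $m_{l,l'}:Z_l\ot Z_{l'}\to Z_{ll'}$ which are unital and associative and satisfy $m_{l',l}\,e^l_{Z_{l'}}=m_{l,l'}$.

\textit{Step 1: bimodules over one orbit.} Let $i=Av$, and let $d$ be an irreducible $A$-bimodule living on $i\times i$. Since $A$ is abelian, $d$ lives in the degrees $(ax,x)$, $x\in i$, for some $a\in A$. By density there is $l\in L$ with $\partial l\in aA_v$. Then $Z_l^{-1}\ot d$ lives on the diagonal, and is given by a character of $A_v$. Extending this character to $A$, we get
$$d\cong1_i(Z_l\ot\chi),\qquad l\in L,\ \chi\in\widehat A .$$
We say that $d$ \textit{comes from $L$} if $d\cong1_iZ_{l'}$ for some $l'\in L$. If it does not, we claim that there is $k\in L$ with
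\begin{equation}\label{separate}
1_iZ_k\cong1_iX^0\quad\text{and}\quad\chi(\partial k)\ne1 .
\end{equation}

Let $\Sigma\subset\widehat{A_v}$ be the group of characters by which $A_v$ acts on the spaces $(Z_{l'})_{vv}$, for $l'\in L$ with $\partial l'\in A_v$. The restriction of $\chi$ is not in $\Sigma$. So there is $a_0\in A_v$, annihilated by $\Sigma$, with $\chi(a_0)\ne1$. By lemma \ref{double}(b) there is $Z\in D(A)$ with $\partial Z=a_0$. After tensoring with a character, $A_v$ acts trivially on $Z_{vv}$. If $l'\in L$ and $\partial l'\in A_v$, then (\ref{braid}) shows that $b(Z,l')$ is the product of the actions of $a_0$ on $(Z_{l'})_{vv}$ and of $\partial l'$ on $Z_{vv}$, which is $1$. Hence $b(Z,\cdot)=\chi'\circ\partial$ on $L$, for a character $\chi'$ of the discrete group $A/A_v$. Then $k=Z\ot\overline{\chi'}$ lies in $L^\perp=L$ and satisfies (\ref{separate}).

\textit{Step 2: modules.} A \textit{module} is a $V$-graded Hilbert space $M$, possibly nonseparable, with graded unitaries $\phi_l:M\ot Z_l\to M$ such that
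$$\phi_{l'}(\phi_l\ot1)=\phi_{ll'}(1\ot m_{l,l'}).$$
Modules are the nondegenerate representations of a twisted crossed product of $c_0(V)$ by the discrete group $L$. This algebra is nonzero, since any row of $\bigoplus_lZ_l$ is a module. So irreducible modules exist. Each of them lives on one $A$-orbit.

For $S\in\mathcal C_A$, the maps $(\phi_l\ot1)(1\ot e^l_S)^{-1}$ make $M\ot S$ a module. This is functorial in $M$ and $S$, and compatible with tensor products. By commutativity of $m$, each $\phi_l:M\ot Z_l\to M$ is an isomorphism of modules.

Let $M$ be irreducible and live on $i$, and let $d$ be as in step 1. Then $M\ot d\cong M\ot\chi$ is irreducible. If $d$ comes from $L$, it is isomorphic to $M$. Otherwise take $k$ as in (\ref{separate}) and a unitary morphism $t:1_iZ_k\to1_iX^0$. The endomorphism $(1\ot t)\phi_k^*$ of $M$ is a scalar $\kappa(M)$, and
\begin{equation}\label{kappa}
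\kappa(M\ot d)=\chi(\partial k)\,\kappa(M)\ne\kappa(M).
\end{equation}
Thus $M\ot d\cong M$ if and only if $d$ comes from $L$.

By bending strands, the endomorphism space of $M\ot X^n$ is isomorphic to $\Hom(M,M\ot1_iX^{2n}1_i)$. This is finite dimensional, because $1_iX^{2n}1_i$ is a finite sum of bimodules $d$. So $M\ot X^n$ is a finite sum of irreducible modules.

\textit{Step 3: the graph.} Fix one irreducible module $M$. Let $M_w$, $w\in W$, represent the irreducible summands of all the $M\ot X^n$. Give $w$ the parity of the orbit on which $M_w$ lives. Define
$$\psi(S)_{ww'}=\Hom(M_{w'},M_w\ot S),\qquad \psi(T)\xi=(1\ot T)\xi,\qquad Y=\psi(X).$$
With the identification $\xi\ot\zeta=(\xi\ot\id)\zeta$, this is a unitary tensor functor, and $\psi(X^n)=Y^n$. It is weak$^*$ continuous, since row $w$ of $\psi(T)$ depends only on $1_iT$ for one orbit $i$.

Define antilinear maps $J:Y^n_{ww'}\to Y^n_{w'w}$ by $J\xi=(\xi^*\ot\id_n)(1\ot c_n)$. Then $J^2=1$, $J(\xi\ot\zeta)=J\zeta\ot J\xi$, and $\psi(c)(w)=\sum\xi\ot J\xi$, summed over orthonormal bases of the spaces $Y_{ww'}$.

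We show that $J$ is isometric on $Y^n_{ww}$. Let $M_w$ live on $i$, and choose one $l\in L$ for each isomorphism class of bimodules $1_iZ_l$. By step 2, $Y^n_{ww}$ is the orthogonal sum over these $l$ of the spaces of vectors
$$\xi_t=(1\ot t)\phi_l^*,\qquad t\in\Hom(1_iZ_l,X^n).$$
We have $J\xi_t=(\phi_l\ot\id_n)(1\ot(t^*\ot\id_n)c_n)$. Its range lies in the tensor product of $M_w$ with the isotypic part of $X^n$ of type $1_iZ_l^{-1}$. So the summands remain orthogonal under $J$. Moreover
$$\|J\xi_t\|^2\,1_i=c_n^*(tt^*\ot\id_n)c_n=\|t\|^2\,1_i ,$$
because $\partial l$ preserves $\mu$. This proves the assertion.

For nonzero $\xi\in Y^m_{ww'}$ and $\zeta\in Y^n_{w'w}$ we now have $\|J\xi\|\,\|J\zeta\|=\|\xi\|\,\|\zeta\|$. So $\|J\xi\|/\|\xi\|$ depends only on $(w,w')$. Being multiplicative, it equals $\nu(w')/\nu(w)$ for a positive function $\nu$ on $W$. Take orthonormal bases of the $Y_{ww'}$ with $w$ even as the edges of a graph $\Lambda$, and reverse edges by the antiunitary part of $J$. Then $\Lambda$ is connected, and $\psi(c)$ is its cup for the spin vector $\nu$. The bound $\|\psi(c)\|\le\|c\|$ bounds the ratios of $\nu$ along edges from above and below, and hence bounds the degrees. So $\psi:P^A\to P_\Lambda$ is an embedding.

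\textit{Step 4: the image.} For $t:1_iZ_l\to X^m$ and $t':1_iZ_{l'}\to X^n$ we have
$$\xi_t\ot\xi_{t'}=(1\ot(t\ot t')m_{l,l'}^*)\phi_{ll'}^* .$$
Consider $\sum(t'\ot t)\,e^l_{Z_{l'}}(t\ot t')^*$, summed over all orbits $i$, the chosen $l,l'$, and orthonormal bases of maps $t,t'$. This is a partial isometry in $P^A$. Its image under $\psi$ sends $\xi_t\ot\xi_{t'}$ to $\xi_{t'}\ot\xi_t$, and vanishes on paths which are not pairs of loops. So the image of $\psi$ contains the flips, and equals $P_\Lambda^B$ for a closed group $B$.

The vectors $\phi_l^*$ identify $\psi(Z_l)$ with $Y^0$. Each $\xi\in Y_{ww'}$ is a module map, which says that
$$(1\ot e^l_X)(\phi_l^*\ot\id_1)\xi=(\xi\ot1)\phi_l^* .$$
So $\psi(e^l_X)$ becomes the identity of $Y$. By lemma \ref{support}(b) and (c), $\psi(Z_l)$ is a character of $B$.

Suppose that $h\in B$ is annihilated by all these characters. Then $h$ fixes $\psi(t)\in P_\Lambda(0,n)$ for every morphism $t:Z_l\to X^n$. Let $M_w$ live on $i$. For $n=0$, the elements $\psi(t)$ include $\psi(1_i)$ and the functions $\kappa$. Every $M_{w'}$ living on $i$ has the form $M_w\ot d$, so by (\ref{kappa}) these functions separate $w$ from every other vertex. Hence $h$ fixes $w$. It also fixes all the vectors $\xi_t=\psi(t)(w)$, so $h=1$ by lemma \ref{faithful}.

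Thus characters separate the points of $B$, so $B$ is abelian, and $\psi(L)\subset\widehat B$. As $b$ is trivial on $\widehat B$, also $\psi^{-1}(\widehat B)\subset L^\perp=L$.
\end{pf}

\begin{dfn}
A \textit{realization} of $P^G$ is an isomorphism $\theta:P^G\to P_\Lambda^H$, for any graph $\Lambda$ and closed group $H$. Realizations $\theta_1,\theta_2$ are \textit{equivalent} if $\theta_2=\Phi\theta_1$ for a spatial isomorphism $\Phi$. A pair $(A,L)$ is \textit{admissible} if $A$ is a closed abelian normal subgroup of $G$ which preserves $\mu$, and $L\subset D(A)$ is a $G$-invariant Lagrangian subgroup with $\partial L$ dense in $A$.
\end{dfn}

\begin{thm}\label{main}
Let $G$ be any closed subgroup of $\Aut P_\Gamma$. In the notation of theorem \ref{abelian}, the map
$$\theta\mapsto(A,\ \bar\theta^{-1}(\widehat B))$$
is a bijection from the equivalence classes of realizations of $P_\Gamma^G$ onto the admissible pairs. The homomorphism $\partial\bar\theta^{-1}:\widehat B\to A$ is continuous, and is equivariant for $H/B\cong G/A$.
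\end{thm}
\begin{pf}
We begin with an observation. Let $\varphi$ be an isomorphism between the fixed point algebras of closed abelian groups $A_1$ and $A_2$. If $\chi\in\widehat{A_1}$ and $\varphi(\chi)$ is constant, then $\chi$ has trivial double braiding with $\varphi^{-1}(\lambda_{A_2})$. By theorem \ref{abelian}, $\chi$ annihilates the group of $\varphi$. In particular, if $\varphi(\widehat{A_1})\subset\widehat{A_2}$ then $\varphi$ is spatial.

Let $\theta$ be a realization, and put $L=\bar\theta^{-1}(\widehat B)$. By lemma \ref{double}(a), $\widehat B$ is Lagrangian in $D(B)$, so $L$ is Lagrangian. For $g\in G$ we have $\bar\theta g=h\bar\theta$ for some $h\in H$, and $h$ preserves $\widehat B$. So $L$ is $G$-invariant and independent of the choice of $\bar\theta$, and $\partial\bar\theta^{-1}$ is equivariant. Equivalent realizations clearly give the same pair.

For $\chi\in\widehat A$ and $\eta\in\widehat B$, computing one double braiding on both sides gives
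$$\chi(\partial\bar\theta^{-1}\eta)=\eta(\partial\bar\theta\chi).$$
So the homomorphism $\partial\bar\theta^{-1}$ has closed graph. It is continuous, as the groups are locally compact and second countable. If $\chi$ annihilates $\partial L$, then $\chi\in L^\perp=L$, so $\bar\theta(\chi)$ is constant. By the observation $\chi$ annihilates the group of $\bar\theta$, which is $A$. So $\partial L$ is dense.

Let $Z\in L$, $a=\partial Z$ and $i=Ax$. Let $p\in P^A(n,n)$ project onto a copy of $1_iZ$. The function $c_n^*(p\ot\id_n)c_n$ equals $\mu(x)^2/\mu(ax)^2$ on $i$. Its image under $\bar\theta$ is $\bar\theta(1_i)$, because $\bar\theta(Z)$ is invertible and lives on the diagonal. So $\partial L$, and hence $A$, preserves $\mu$. Thus $(A,L)$ is admissible.

If $\theta_1$ and $\theta_2$ give the same pair, then $\bar\theta_2\bar\theta_1^{-1}$ carries $\widehat{B_1}$ to $\widehat{B_2}$. It is therefore spatial, and the realizations are equivalent.

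Finally let $(A,L)$ be admissible, and take $\psi:P^A\to P_\Lambda^B$ from lemma \ref{construct}. For $g\in G$, the automorphism $\psi g\psi^{-1}$ of $P_\Lambda^B$ preserves $\widehat B$, so it extends to an automorphism of $P_\Lambda$. Let $H$ be the closed group generated by $B$ and these extensions. Then $\psi$ restricts to a realization $\theta:P^G\to P_\Lambda^H$. If $\psi$ extends to $P^N$ with $N\subset A$, then each element of $L$ is natural for $P^N$. So $\partial L\subset N$ by lemma \ref{support}(b), and $N=A$. Hence $\psi$ is a maximal extension of $\theta$, and $\theta$ gives the pair $(A,L)$.
\end{pf}

\begin{thm}\label{rigid}
Suppose that no nontrivial closed abelian normal subgroup of $G$ preserves $\mu$. Then every isomorphism $P_\Gamma^G\to P_\Lambda^H$, with $H$ closed, is the restriction of a spatial isomorphism conjugating $G$ onto $H$, and
$$\Aut(P_\Gamma^G)=N_{\Aut P_\Gamma}(G)/G .$$
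If $G$ has a continuous homomorphic lift to $\mathcal U$, the hypothesis is also necessary for all realizations to be spatial. Indeed every closed abelian normal subgroup preserving $\mu$ is then the group of a realization.
\end{thm}
\begin{pf}
The first part follows from theorems \ref{main} and \ref{galois}. For the second, the pair $(A,A\times\{1\})$ is admissible by lemma \ref{double}(c).
\end{pf}

\section{Planar fixed point subfactors}

The algebra $P^G$ is an SPA exactly when $G$ is transitive on $V^+$ and on $V^-$, and the left and right traces of each invariant $1$-box agree \cite{Bur}. For groups of graph automorphisms, the spin vector which makes the traces agree is found in \cite{AV}. The last case in the following proof uses the subfactors of \cite{BH}, for which uncountable families at index $6$ are well known (see also \cite{NP}).

\begin{thm}\label{count}
The indices of SPAs of the form $P_\Gamma^G$ are the numbers $(\sqrt{n_1}+\dots+\sqrt{n_k})^2$, with $k\ge1$ and $n_j$ positive integers. The number of isomorphism classes of such SPAs is finite if the index is $1$ or a prime, countably infinite if it is $4$, and $2^{\aleph_0}$ at every other index in this set.
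\end{thm}
\begin{pf}
Let $P^G$ be an SPA of index $\delta^2$. Consider the $j$th orbit of adjacent pairs $(x,y)$ with $x$ even. Let each pair be joined by $m_j$ edges, let each even vertex lie in $p_j$ pairs and each odd vertex in $q_j$ pairs, and put $r_j=\mu(y)^2/\mu(x)^2$. The projection onto these edges has traces $m_jp_jr_j$ and $m_jq_j/r_j$. They agree, so $r_j=\sqrt{q_j/p_j}$ and
$$\delta=\sum_jm_j\sqrt{p_jq_j}.$$
Conversely, the symmetric group acting on the star with $n$ edges gives $\delta=\sqrt n$. The other values are obtained below.

Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$. So if $\delta^2$ is $1$ or a prime, $\Gamma$ is a star with $\delta^2$ edges, and $\Aut P$ is finite.

If $\delta=2$, then $\Gamma$ is a line, an even cycle (possibly a double edge) or a star with four edges, and $\mu$ is determined up to scale. Then $\Aut P$ is infinite dihedral or a compact Lie group, so it has countably many conjugacy classes of closed subgroups. The rotation groups of the cycles give infinitely many SPAs, since their box spaces count the closed walks at a vertex.

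There are at most $2^{\aleph_0}$ SPAs in all. Each remaining $\delta$ falls under one of the following two cases; for an integer $\delta\ge3$, write $\delta=\sqrt{(\delta-1)^2}+1$.

\textit{Case 1: $\delta=\sum_{j=1}^k\sqrt{n_j}$ with $k\ge2$ and $n_1>1$.} Let $F_j$ be a product of prime fields with $|F_j|=n_j$, and let $R=\prod_jF_j((t))$. A vertex is a vector $h\in\mathbb Z^k$ with sum $0$ (even) or $1$ (odd), together with a coset of $\prod_jt^{h_j}F_j[[t]]$ in $R$. An edge of color $j$ goes from an even vertex to an odd one by increasing $h_j$ by $1$ and passing to a smaller coset. Let $\mu^4=\prod_jn_j^{-h_j}$. The graph is connected: one can reach every $h$, and then change any one coordinate of the coset by moving far up and down in it while compensating in another.

Let $\mathbb F_p$ be a factor of $F_1$. For a set $S$ of positive integers prime to $p$, let $U_S$ be the closed subgroup of $\mathbb F_p[[t]]^\times$ generated by the $1+t^s$, $s\in S$. Let $G_S$ be generated by the translations of $R$, the multiplications by $(t^{h_j})_j$ with $\sum h_j=0$, and $U_S$ acting on that factor. This group scales $\mu$, and is transitive on the edges of each color. The projection onto color $j$ has both traces equal to $\sqrt{n_j}$. So $P^{G_S}$ is an SPA of index $\delta^2$.

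The number of orbits of loops with colors $((12)^\ell(21)^\ell)^2$, starting at an even vertex, is $(n_1n_2/p)^\ell$ times the number of $U_S$-orbits on $\mathbb F_p[t]/t^\ell$. The latter number is
$$1+\sum_{r=1}^\ell\frac{(p-1)p^{r-1}}{|U_S\bmod t^r|}.$$
So the SPA, together with its $k$ color projections, determines the orders $|U_S\bmod t^r|$. The valuations of the nonzero elements of $U_S-1$ are the numbers $sp^e$ with $s\in S$ and $e\ge0$, so these orders determine $S$. An isomorphism permutes the color projections. Hence each isomorphism class contains at most $k!$ of the $P^{G_S}$.

\textit{Case 2: $\delta^2=pq$ with integers $p\ge2$ and $q\ge3$.} Every countable group embeds in a quotient of $\Pi=\mathbb Z_p*\mathbb Z_q$, the free product of cyclic groups \cite[Theorem V.10.3]{LS}. So $\Pi$ has $2^{\aleph_0}$ normal subgroups. By residual finiteness, choose a torsion free normal subgroup $F_1$ of finite index whose quotient of the Bass-Serre tree has no cycle of length at most $4$. Intersection with $F_1$ is countable-to-one on normal subgroups, so $2^{\aleph_0}$ normal subgroups $F$ of $\Pi$ lie in $F_1$.

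The group $G=\Pi/F$ acts freely and transitively on the edges of the quotient of the tree by $F$, and gives an SPA of index $pq$. Its two $2$-box algebras are commutative, so they have finitely many projections. Each turn of a non-backtracking path is labelled by a nontrivial element of one of the cyclic groups, and each label defines such a projection. From these one builds the projection onto the paths from even vertices with a given sequence of labels. It is nonzero on $P^G(0,n)$ exactly when those paths are closed, that is, when $n$ is even and the product of the labels lies in $\mathbb Z_pF$. So the SPA and finitely many choices determine $F=\mathbb Z_pF\cap F_1$.
\end{pf}

\section{Examples}

\subsection{The cube graph}

Let $G=S_4$ be the group of parity preserving automorphisms of the cube. Its fixed points form an SPA of index $9$, considered in \cite{Bur}. The abelian normal subgroups are the trivial group and the Klein group. For finite $A$, the Lagrangian subgroups of $A\times\widehat A$ which map onto $A$ are the graphs of alternating bicharacters. The Klein group has two of these, and both are invariant. So this SPA has exactly three realizations up to equivalence, among all finite and infinite graphs.

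\subsection{Trees}

Let $\Gamma$ be a tree without leaves, other than the line. Let $G$ be a closed group of parity preserving automorphisms which is transitive on edges, and let $\mu$ be constant on $V^+$ and on $V^-$. Then $G$ fixes no end and preserves no proper subtree.

Let $A$ be an abelian normal subgroup. If $A$ contained hyperbolic elements, they would share an axis, which $G$ would preserve. So $A$ consists of elliptic elements, and fixes a vertex or a unique end \cite{Tits}. Such an end would be fixed by $G$. Hence the fixed subtree of $A$ is nonempty and $G$-invariant, and $A=1$.

By theorem \ref{rigid}, two such fixed point algebras on $\Gamma$ are isomorphic exactly when the groups are conjugate in $\Aut P_\Gamma$. None of them is a fixed point algebra on any other graph. For the full group, the fixed point algebra has no nontrivial automorphism. This applies to the index $6$ SPA of the degree $(3,2)$ tree in \cite{Bur}.

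\subsection{A $2$-adic family of index $3+2\sqrt2$}

Let $V^+$ and $V^-$ be two copies of the set of balls in the field $\mathbb Q_2$. Join the even copy of a ball to its own odd copy, and to the odd copy of the next larger ball. This is again the degree $(3,2)$ tree. Let $\mu^4$ be the Haar measure of the ball. For $a\in\mathbb Q_2$ with $|a|=1/2$, put
$$G_a=\{x\mapsto a^nx+y:\ n\in\mathbb Z,\ y\in\mathbb Q_2\}.$$
This group acts faithfully and properly, scales $\mu$, and is transitive on $V^+$ and on $V^-$. Its two edge orbits have traces $1$ and $\sqrt2$ on either side. So $P^{G_a}$ is an SPA of index $3+2\sqrt2$. It is amenable, because $G_a$ is \cite[Theorem A]{BroF}.

\begin{thm}
The SPAs $P^{G_a}$ all have the same principal graph and the same dual principal graph, and no two of them are isomorphic.
\end{thm}
\begin{pf}
Let $v$ be either copy of the unit ball. Its stabilizer $K$ is the group of translations by $2$-adic integers. Restriction to $v$ identifies the corresponding tower of box spaces with $(1_vP(n,n))^K$, which does not depend on $a$. This proves the first statement.

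The translation subgroup $\mathbb Q_2$ is its own centralizer in $G_a$, and has no closed $a$-invariant subgroups other than $0$ and itself. So these are the only closed abelian normal subgroups. Let $\theta:P^{G_a}\to P^{G_{a'}}$ be an isomorphism. If it is spatial, it gives an isomorphism $G_a\to G_{a'}$ of topological groups, which preserves the translations. Otherwise $A=B=\mathbb Q_2$, and theorem \ref{main} gives a nonzero continuous equivariant homomorphism $\mathbb Q_2\cong\widehat B\to A$.

In either case a nonzero continuous endomorphism of $\mathbb Q_2$ intertwines multiplication by $a$ with multiplication by $a'$ or by $1/a'$. Such an endomorphism is $\mathbb Q_2$-linear, so $a=a'$ or $a=1/a'$. Since $|a|=|a'|=1/2$, we have $a=a'$.
\end{pf}

\end{document}
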